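\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\mpr}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Noncommutative base norm duality]{Noncommutative base norm
duality--a proof by scalar separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the duality, due to Blecher and Hay, between
operator systems and noncommutative base norm spaces. Separating a point from
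one convex cone takes the place of the representation, extension, dilation
and decomposition theorems in the original proof. The same argument serves
for duals and preduals, over the real and the complex field. The infinite
matrix levels follow by compactness.
\end{abstract}
\maketitle

\section{Introduction}

Order unit norms and base norms on real ordered spaces are dual to one
another. This classical fact, which grew out of work of Krein, Grosberg,
Edwards and Ellis (see \cite{Ell,AE}), needs little more than the Hahn--Banach
theorem. Blecher and Hay recently introduced \emph{noncommutative (nc) base
norm spaces}, and proved that they stand in the same relation to operator
systems. Their theorem has two halves. The complete nc base norm spaces are
the preduals of dual operator systems \cite[Theorem 4.8]{BH}, and the nc dual
base norm spaces are the duals of operator systems \cite[Theorem 4.13]{BH}.
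See \cite{BP} for applications.

The substantial step in each half is to write a selfadjoint complete
contraction $x$, from an operator system with unit $e$ into the matrices, as a
difference $y-z$ of completely positive maps, with control of $y(e)+z(e)$. For
preduals, the proof in \cite{BH} represents the system as a weak* closed
subspace of $B(H)$, extends $x$ to a normal map on $B(H)$, factors the
extension through a normal $*$-representation, and then adapts the proof of
Wittstock's decomposition theorem \cite{Wit}. For duals it quotes that
theorem. It also draws on factorization lemmas for completely positive maps,
and on the matricial separation theorem of Effros and Winkler \cite{EW}.

Here we prove both halves using only the scalar Hahn--Banach theorem, weak*
compactness, and square roots of positive operators. The idea is to keep the
matrix $y(e)+z(e)$ as a second coordinate. The pairs $(y-z,\,y(e)+z(e))$ form
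a convex cone whose dual cone can be read off at once, and a single
conjugation then shows that $(x,I)$ cannot be separated from it.

The closest antecedent of this argument is the finite dimensional description
of the diamond norm by convex duality \cite{Wat,Gut,Jen}; see also
\cite[Lemma 1]{RTG}. General duality theorems for ordered operator spaces are
due to Schreiner \cite{Sch} and to Araiza and Oikhberg \cite{AO}, and other
matricial treatments of bases and state spaces appear in \cite{KV,Fis,Rus}.
None of these results is used below. The ideas that we borrow are listed in
the Acknowledgement.

The remainder of this section fixes notation. Section \ref{ncb} contains the
two lemmas on which everything rests, followed by the first half of the
duality. Section \ref{ncd} deduces the second half from the same lemmas.
Section \ref{ex} gives three examples which explain the hypotheses.

The scalar field $\bF$ is $\mathbb{R}$ or $\mathbb{C}$, and $M_n=M_n(\bF)$.
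Throughout, $F$ is a nonzero operator space, with an involution that is
isometric on each $M_n(F)$, and with closed convex cones
$M_n(F)_+\subset M_n(F)_{\sa}$ such that
$\alpha^*M_n(F)_+\alpha\subset M_m(F)_+$ for $\alpha\in M_{n,m}$. Its dual has
the same kind of structure. Namely, $\varphi^*(u)=\overline{\varphi(u^*)}$,
the space $M_n(F^*)=CB(F,M_n)$ has the completely bounded norm, and
$M_n(F^*)_+$ consists of the selfadjoint completely positive maps. To treat
both halves together, we let
\[
(X,V)\quad\text{denote either}\quad (F,F^*)\quad\text{or}\quad (F^*,F).
\]
We give $X$ the norm topology in the first case and the weak* topology in the
second. This topology, and the entrywise topology it induces on $M_n(X)$, will
be called $\tau$. In both cases $V$ is the dual of $(X,\tau)$.

For $x\in M_n(X)$ and $v\in M_m(V)$ let
$\mpr{x}{v}=[\pr{x_{ij}}{v_{pq}}]_{(i,p),(j,q)}\in M_n\otimes M_m$. This
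matrix is selfadjoint if $x$ and $v$ are, and positive if $x$ and $v$ are.
Also $\mpr{\alpha^*x\alpha}{v}=(\alpha\otimes I)^*\mpr{x}{v}(\alpha\otimes I)$.
We have
\begin{equation}\label{norm}
\|x\|=\sup_{v=v^*,\ \|v\|\le1}\|\mpr{x}{v}\|,\qquad
\|v\|=\sup_{x=x^*,\ \|x\|\le1}\|\mpr{x}{v}\|,
\end{equation}
with suprema over all matrix sizes. Without the selfadjointness restriction,
one formula defines the norms of $F^*$, and the other follows by compressing a
completely isometric copy of $F$ in $B(H)$ to finite dimensional subspaces.
The restriction is harmless, since any matrix $u$ is a corner of
$\tilde u=\left[\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right]$, and
$\|\tilde u\|=\|u\|$.

For $e\in V_{\sa}$ and $\rho\in M_n$ write $\rho\otimes e=[\rho_{ij}e]$ and
$e_n=I_n\otimes e$. We call $(V,e)$ an \emph{operator system} if the cones of
$V$ are proper, $e$ is an archimedean matrix order unit, and the given norms
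are the matrix order unit norms $\|v\|=\inf\{t>0:te_{2n}+\tilde v\ge0\}$. It
is a \emph{dual operator system} if moreover $V=F^*$. Being an operator system
amounts to the single condition
\begin{equation}\label{os}
\|v\|\le1\iff -e_n\le v\le e_n\qquad(n\in\bN,\ v\in M_n(V)_{\sa}).
\end{equation}
Indeed $\tilde v$ is conjugate by a real orthogonal matrix to $-\tilde v$, and
also to $v\oplus(-v)$ if $v=v^*$. So \eqref{os} is equivalent to the norm
formula. It clearly makes $e_n$ an order unit, which is archimedean because
the cones are closed. It makes the cones proper, because the unit ball
contains no line.

Lastly we need the scalar pairing $\pr{x}{v}=\sum_{i,j}\pr{x_{ij}}{v_{ij}}$
between $M_n(X)$ and $M_n(V)$. Every $\tau$-continuous real linear functional
on $M_n(X)_{\sa}$ is $\pr{\cdot}{v}$ for some $v\in M_n(V)_{\sa}$. To see
this, compose it with $x\mapsto(x+x^*)/2$, write the result as
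$\operatorname{Re}\pr{\cdot}{w}$, and take $v=(w+w^*)/2$. The two pairings are
related by
\begin{equation}\label{vec}
\pr{x}{\beta^*v\beta}=\xi^*\mpr{x}{v}\,\xi
\qquad(x\in M_n(X),\ v\in M_m(V),\ \beta\in M_{m,n}),
\end{equation}
where $\xi_{(i,p)}=\beta_{pi}$. Every vector $\xi\in\bF^n\otimes\bF^m$ arises
in this way, and $\|\xi\|^2=\tr(\beta^*\beta)$.

\begin{lemma}\label{cones}
A selfadjoint $v\in M_n(V)$ is positive if and only if $\pr{y}{v}\ge0$ for
all $y\in M_n(X)_+$. The same holds with $X$ and $V$ interchanged.
\end{lemma}

\begin{proof}
By \eqref{vec}, a selfadjoint $\varphi\in M_n(F^*)$ is completely positive
exactly when $\pr{\varphi}{\cdot}\ge0$ on $M_n(F)_+$. So $M_n(F^*)_+$ is the
dual cone of $M_n(F)_+$. The latter is closed, so by the Hahn--Banach theorem
it is in turn the dual cone of $M_n(F^*)_+$.
\end{proof}

\section{Noncommutative base norm spaces}\label{ncb}

Fix $e\in V_{\sa}$. For $x\in M_n(X)$ put $e(x)=[\pr{x_{ij}}{e}]\in M_n$, so
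that $\mpr{x}{\rho\otimes e}=e(x)\otimes\rho$. Define
\begin{align*}
B_n&=\{x\in M_n(X)_{\sa}:\|x\|\le1\},\\
K_n&=\{k\in M_n(X)_+:e(k)=I_n\},\\
D_n&=\{y-z: y,z\in M_n(X)_+,\ e(y+z)\le I_n\}.
\end{align*}

\begin{definition}[{\cite[Definition 4.1]{BH}}]\label{base}
The space $X$ is a \emph{nc base norm space} with \emph{base function} $e$ and
\emph{nc base} $K=(K_n)$ if its cones are proper, $e\ge0$, and for each
$n\in\bN$:
\begin{enumerate}
\item[(B1)] $K_n\subset B_n$;
\item[(B2)] for every $t>1$, each $x\in B_n$ equals $c_1k_1c_1-c_2k_2c_2$ for
some $k_i\in K_n$ and $c_i\in M_n^+$ with $c_1^2+c_2^2\le tI$.
\end{enumerate}
\end{definition}

In \cite{BH} it is also required that $K$ be closed and matrix convex, which
is automatic for sets of the above form. The continuity of the base function
is expressed there by saying that its hyperplane is closed.

We make two observations, valid whenever $e\ge0$. First, if $k_0\in K_n$,
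$y\in M_n(X)_+$ and $\epsilon>0$, then
\begin{equation}\label{scale}
y+\epsilon k_0=ckc,\qquad\text{with } c=(e(y)+\epsilon I)^{1/2}
\text{ and } k\in K_n.
\end{equation}
Simply take $k=c^{-1}(y+\epsilon k_0)c^{-1}$. Second, if $y,z\in M_n(X)_+$ and
$-e_m\le v\le e_m$, then
\begin{equation}\label{est}
\|\mpr{y-z}{v}\|\le\|e(y+z)\|,
\end{equation}
because
\[
e(y+z)\otimes I_m\pm\mpr{y-z}{v}=\mpr{y}{e_m\pm v}+\mpr{z}{e_m\mp v}\ge0 .
\]

\begin{lemma}\label{easy}
If $X$ is a nc base norm space with base function $e\in V$, then $(V,e)$ is an
operator system.
\end{lemma}

\begin{proof}
We check \eqref{os}. Let $v\in M_n(V)_{\sa}$. If $-e_n\le v\le e_n$, then (B2)
and \eqref{est} give $\|\mpr{x}{v}\|\le1$ for all $x\in B_m$ and all $m$,
since $e(c_ik_ic_i)=c_i^2$. So $\|v\|\le1$ by \eqref{norm}.

Conversely let $\|v\|\le1$. By (B1),
$\mpr{k}{e_n\pm v}=I\pm\mpr{k}{v}\ge0$ for $k\in K_n$. By (B2) there is some
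$k_0\in K_n$. Using \eqref{scale} and letting $\epsilon\to0$, we get
$\mpr{y}{e_n\pm v}\ge0$ for every $y\in M_n(X)_+$. Hence $e_n\pm v\ge0$, by
\eqref{vec} with $\beta=I$ and Lemma \ref{cones}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $(V,e)$ be an operator system and let $n\in\bN$. Then $K_n$ is nonempty,
$M_n(X)_+$ is proper, and $D_n$ is a $\tau$-dense subset of $B_n$.
\end{lemma}

\begin{proof}
Since $V\ne0$ we have $-e\notin V_+$. So Lemma \ref{cones} provides
$s\in X_+$ with $e(s)=1$, and then $s\oplus\cdots\oplus s\in K_n$. By
\eqref{norm}, \eqref{os} and \eqref{est},
\begin{equation}\label{upper}
\|y-z\|\le\|e(y+z)\|\qquad(y,z\in M_n(X)_+).
\end{equation}
Thus $D_n\subset B_n$, and taking $z=-y$ shows that the cone is proper.

Let $x\in B_n$. We claim that $(x,I)$ lies in the closure of the convex cone
\[
C=\{(y-z,\,e(y+z)):y,z\in M_n(X)_+\}\subset M_n(X)_{\sa}\times(M_n)_{\sa}.
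\]
By the Hahn--Banach theorem it is enough to show that $L(x,I)\ge0$ whenever
$L$ is a continuous real linear functional which is nonnegative on $C$. Write
$L(u,a)=\sum_{i,j}a_{ij}\rho_{ij}-\pr{u}{v}$, with $\rho\in(M_n)_{\sa}$ and
$v\in M_n(V)_{\sa}$. Then
\[
0\le L(y-z,\,e(y+z))=\pr{y}{\rho\otimes e-v}+\pr{z}{\rho\otimes e+v}
\qquad(y,z\ge0),
\]
so Lemma \ref{cones} gives
\begin{equation}\label{dualcone}
-\rho\otimes e\le v\le\rho\otimes e .
\end{equation}
In particular $\rho\otimes e\ge0$, so that $\rho=\mpr{s}{\rho\otimes e}\ge0$.
For $\epsilon>0$ put $\beta=(\rho+\epsilon I)^{1/2}$ and
$w=\beta^{-1}v\beta^{-1}$. Then $-e_n\le w\le e_n$, so $\|w\|\le1$. By
\eqref{vec},
\[
\pr{x}{v}=\pr{x}{\beta w\beta}\le\|\mpr{x}{w}\|\tr(\beta^2)
\le\tr\rho+n\epsilon .
\]
Hence $L(x,I)=\tr\rho-\pr{x}{v}\ge0$, proving the claim.

Choose a net $(x_\lambda,a_\lambda)$ in $C$ converging to $(x,I)$. Then
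$\|a_\lambda\|\to1$, so the elements $x_\lambda/\|a_\lambda\|$ are eventually
defined, belong to $D_n$, and converge to $x$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{BH}}]\label{predual}
Let $F$ be complete, real or complex, and let $e\in(F^*)_{\sa}$. Then $F$ is a
nc base norm space with base function $e$ if and only if $F^*$, with its dual
cones and dual matrix norms, is a dual operator system with unit $e$. In this
case the nc base is the normal matrix state space of $F^*$.
\end{theorem}

\begin{proof}
Take $(X,V)=(F,F^*)$. One direction is Lemma \ref{easy}. For the other,
suppose that $(F^*,e)$ is an operator system. Then $e\ge0$, and by Lemma
\ref{key} the cones of $F$ are proper and $K_n\subset D_n\subset B_n$. Only
(B2) remains.

Let $x\in B_n$ and $0<\epsilon<1$. Lemma \ref{key} gives
$B_n\subset D_n+\epsilon B_n$. Iterating,
\[
x=\sum_{j\ge0}\epsilon^j(y_j-z_j),\qquad y_j,z_j\ge0,\quad e(y_j+z_j)\le I .
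\]
The $y_j$ and $z_j$ themselves lie in $D_n\subset B_n$. So
$y=\sum_j\epsilon^jy_j$ and $z=\sum_j\epsilon^jz_j$ converge in $M_n(F)_+$,
with $x=y-z$ and $e(y+z)\le(1-\epsilon)^{-1}I$. Pick $k_0\in K_n$. By
\eqref{scale},
\[
x=(y+\epsilon k_0)-(z+\epsilon k_0)=c_1k_1c_1-c_2k_2c_2,
\]
where $c_1^2+c_2^2\le((1-\epsilon)^{-1}+2\epsilon)I$. Taking $\epsilon$ small
proves (B2).

Finally, $M_n(F)$ is the space of weak* continuous linear maps $F^*\to M_n$.
By Lemma \ref{cones} and \eqref{vec} its positive elements are the completely
positive ones, and $K_n$ consists of those which are also unital.
\end{proof}

\noindent{\bf Remark.} Nothing is lost by working with abstract operator
systems. In Lemma \ref{easy}, consider the unital completely positive map
$\pi(v)=\bigoplus_n\bigoplus_{k\in K_n}\mpr{k}{v}$. The second paragraph of
that proof shows that a selfadjoint matrix over $V$ is positive as soon as its
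image under $\pi$ is. So by \eqref{os} and the identity $\|\tilde v\|=\|v\|$,
the map $\pi$ is a completely isometric complete order embedding. If $V=F^*$
with $F$ complete, then $\pi$ is weak* continuous. By the Krein--Smulian
theorem it is then a weak* homeomorphism onto a weak* closed operator system,
as in \cite{BM}.

\section{Noncommutative dual base norm spaces}\label{ncd}

Now let $(X,V)=(F^*,F)$ and $e\in F_{\sa}$, where $F$ need not be complete. As
in \cite{DK}, we allow $n$ to be any cardinal up to a fixed infinite cardinal
$\kappa$. Then $M_n=B(\ell^2_n)$ and $M_n(F^*)=CB(F,M_n)$. The norm of an
infinite matrix is the supremum of the norms of its finite principal
submatrices, and the matrix is positive when all of these are. On bounded
subsets of $M_n(F^*)$ the weak* topology is that of entrywise weak*
convergence, or equivalently of pointwise weak operator convergence, and the
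unit ball is compact. The definitions of $B_n$, $K_n$ and $D_n$, and formula
\eqref{scale}, carry over unchanged.

\begin{definition}[{\cite[Definition 4.6]{BH}}]
The space $F^*$ is a \emph{matrix} (resp.\ \emph{nc}) \emph{dual base norm
space} with base function $e$ if its cones are proper and, for all $n\in\bN$
(resp.\ all $n\le\kappa$):
\begin{enumerate}
\item[(D1)] $K_n$ is a weak* compact subset of $B_n$;
\item[(D2)] each $y\in M_n(F^*)_+$ equals $ckc$ for some $k\in K_n$ and
$c\in M_n^+$;
\item[(D3)] $B_n=\{c_1k_1c_1-c_2k_2c_2:k_i\in K_n,\ c_i\in M_n^+,\
c_1^2+c_2^2\le I\}$.
\end{enumerate}
\end{definition}

Again the matrix (resp.\ nc) convexity of $K$ asked for in \cite{BH} is
automatic, since $K$ is stable under direct sums and under compression by
isometries.

\begin{theorem}[{\cite[Theorem 4.13]{BH}}]\label{dual}
For $F$ real or complex, and $e\in F_{\sa}$, the following are equivalent.
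\begin{enumerate}
\item[{\rm(1)}] $(F,e)$ is an operator system.
\item[{\rm(2)}] $F^*$ is a nc dual base norm space with base function $e$.
\item[{\rm(3)}] $F^*$ is a matrix dual base norm space with base function $e$.
\end{enumerate}
In this case the base is the nc (resp.\ matrix) state space of $F$.
\end{theorem}

\begin{proof}
The last assertion is the definition of $K$, and (2) $\Rightarrow$ (3) is
trivial.

(3) $\Rightarrow$ (1). By (D2), $e$ is nonnegative on $(F^*)_+$, so $e\ge0$ by
Lemma \ref{cones}. Now Lemma \ref{easy} applies.

(1) $\Rightarrow$ (2). Let $n\le\kappa$. Inequality \eqref{upper} holds at
level $n$, since it holds for finite principal submatrices. So the cone is
proper and $K_n\subset D_n\subset B_n$. The sets $K_n$ and
$\{(y,z):y,z\ge0,\ e(y+z)\le I\}$ are therefore bounded and weak* closed,
hence compact. This proves (D1), and shows that $D_n$ is compact. For finite
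$n$, Lemma \ref{key} now gives $D_n=B_n$. For infinite $n$, each $x\in B_n$ is
the weak* limit of its finite principal submatrices, padded with zeros. These
lie in $D_n$ by the finite case, so again $D_n=B_n$.

Let $y\in M_n(F^*)_+$, and let $k_0\in K_n$ be a direct sum of copies of an
element of $K_1$. Write $y+\epsilon k_0=c_\epsilon k_\epsilon c_\epsilon$ as in
\eqref{scale}. As $\epsilon\to0$ we have $c_\epsilon\to c=e(y)^{1/2}$ in norm,
and $\|k_\epsilon\|\le1$, so $ck_\epsilon c\to y$ in norm. Any weak* cluster
point $k\in K_n$ of $(k_\epsilon)$ thus satisfies $y=ckc$. This is (D2). Since
$e(ckc)=c^2$, it turns the equality $D_n=B_n$ into (D3).
\end{proof}

\noindent{\bf Remark.} The equality $D_n=B_n$ says that a selfadjoint complete
contraction from an operator system into $B(\ell^2_n)$ is a difference $y-z$
of completely positive maps with $y(e)+z(e)\le I$. So Wittstock's
decomposition of such maps, an ingredient of the original proof, is here a
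consequence.

\section{Some examples}\label{ex}

We have read the statements in \cite{BH} as they are used in the proofs there:
$F$ is an operator space, and the norms of an operator system are its matrix
order unit norms. The first two examples show that Theorem \ref{predual}
requires this reading. The third shows that it requires completeness.

\smallskip
1)\ Let $F=\bF$, with the usual cones and with the trace norm on each
$M_n(F)$. This is not an operator space. Its dual matrix norms are the
operator norms, so $F^*$ is the operator system $\bF$. But $I_2\in K_2$ has
norm $2$, so (B1) fails.

\smallskip
2)\ Let $F=\ell^\infty_2$. The dual cones have the archimedean matrix order
unit $(1,1)$, although the dual norms are not its order unit norms. In a nc
base norm space, \eqref{os} and \eqref{upper} give $\|y\|=e(y)$ for
$y\in X_+$. The norm of $F$ is not additive on $F_+$, so $F$ is not such a
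space.

\smallskip
3)\ Let $u=((-2)^{-j})_{j\ge1}$, and give $F=c_{00}+\bF u$ the structure
inherited from $\ell^1=(\ell^\infty)_*$. Since the signs of $u$ alternate,
$M_n(F)_+=M_n(c_{00})_+$, which is dense in $M_n(\ell^1)_+$. Hence $F^*$ is
the operator system $\ell^\infty$. But $u\notin F_+-F_+$, so (B2) fails.

\bigskip
\noindent{\bf Acknowledgement}: Both definitions and both theorems are due to
Blecher and Hay, and Lemma \ref{easy} is a condensed form of their argument
for that direction. The plan of separating first, and then removing the
closure by a geometric series or by compactness, is the classical one
\cite{Ell,AE}. Lemma \ref{cones} goes back to Choi and Effros \cite{CE}, as
does the factorization (D2). Conjugating by a square root, so as to pass from
a scalar inequality to a matricial one, is a standard device of operator space
theory; compare \cite{EW}, and the elementary approach to the
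Arveson--Wittstock extension theorem in \cite{ER}. When $V$ is a matrix
algebra, \eqref{dualcone} is the constraint which describes the dual of the
diamond norm in \cite{Gut,Jen}. The contribution of this note is to show that
this computation works for an arbitrary dual pair, and that it yields both
halves of the duality.

\begin{thebibliography}{RTG}

\bibitem[AE]{AE} L. Asimow and A. J. Ellis, \emph{Convexity theory and its
applications in functional analysis}, Academic Press, London, 1980.

\bibitem[AO]{AO} R. Araiza and T. Oikhberg, \emph{On matricial order operator
spaces}, arXiv:2605.21982.

\bibitem[BH]{BH} D. P. Blecher and D. M. Hay, \emph{Base norm
spaces--classical, complex, and noncommutative}, arXiv:2602.03446, revision of
February 12, 2026.

\bibitem[BM]{BM} D. P. Blecher and B. Magajna, \emph{Dual operator systems},
Bull. Lond. Math. Soc. \textbf{43} (2011), 311--320.

\bibitem[BP]{BP} D. P. Blecher and C. H. Pretorius, \emph{Compact convex sets
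and bases--classical and noncommutative}, arXiv:2606.02525.

\bibitem[CE]{CE} M.-D. Choi and E. G. Effros, \emph{Injectivity and operator
spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem[DK]{DK} K. R. Davidson and M. Kennedy, \emph{Noncommutative Choquet
theory}, arXiv:1905.08436.

\bibitem[Ell]{Ell} A. J. Ellis, \emph{The duality of partially ordered normed
linear spaces}, J. London Math. Soc. \textbf{39} (1964), 730--744.

\bibitem[ER]{ER} E. G. Effros and Z.-J. Ruan, \emph{On matricially normed
spaces}, Pacific J. Math. \textbf{132} (1988), 243--264.

\bibitem[EW]{EW} E. G. Effros and S. Winkler, \emph{Matrix convexity: operator
analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal.
\textbf{144} (1997), 117--152.

\bibitem[Fis]{Fis} J. Fischer, \emph{Matrix convex state spaces of $C^*$- and
$W^*$-algebras}, Dissertation, Universit\"at des Saarlandes, 2004.

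\bibitem[Gut]{Gut} G. Gutoski, \emph{On a measure of distance for quantum
strategies}, J. Math. Phys. \textbf{53} (2012), 032202.

\bibitem[Jen]{Jen} A. Jen\v{c}ov\'a, \emph{Base norms and discrimination of
generalized quantum channels}, J. Math. Phys. \textbf{55} (2014), 022201.

\bibitem[KV]{KV} A. K. Karn and R. Vasudevan, \emph{Matrix duality for matrix
ordered spaces}, Yokohama Math. J. \textbf{45} (1998), 1--18.

\bibitem[RTG]{RTG} B. Regula, R. Takagi and M. Gu, \emph{Operational
applications of the diamond norm and related measures in quantifying the
non-physicality of quantum maps}, arXiv:2102.07773.

\bibitem[Rus]{Rus} T. B. Russell, \emph{Characterizations of ordered
self-adjoint operator spaces}, arXiv:1508.06272.

\bibitem[Sch]{Sch} W. J. Schreiner, \emph{Matrix regular operator spaces},
J. Funct. Anal. \textbf{152} (1998), 136--175.

\bibitem[Wat]{Wat} J. Watrous, \emph{Semidefinite programs for completely
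bounded norms}, Theory Comput. \textbf{5} (2009), 217--238.

\bibitem[Wit]{Wit} G. Wittstock, \emph{Ein operatorwertiger Hahn--Banach
Satz}, J. Funct. Anal. \textbf{40} (1981), 127--150.

\end{thebibliography}
\end{document}
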